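\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{caveat}{Caveat}

\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathcal E}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\To}{\Rightarrow}
\newcommand{\pro}{\nrightarrow}
\newcommand{\un}{\mathsf n}
\newcommand{\cou}{\mathsf e}
\newcommand{\B}{\boldsymbol\beta}
\newcommand{\uB}{\ul{\B}}
\newcommand{\TSDF}{\mathbf{TSDF}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prof}{\mathbf{Prof}}
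\newcommand{\coop}{^{\mathrm{coop}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\pts}[1]{\langle #1\rangle}

\title{Profunctorial algebras, elementwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristote and Tarantino extend pseudofunctors, transformations and pseudomonads from a regular bicategory to its two-sided discrete fibrations, and use exact squares to decide when the extensions are again pseudo. We give a short proof of their theorem. A pseudofunctor acts on the generalized elements of a fibration, each structural $2$-cell of its extension is specified by its effect on elements, and each coherence axiom is checked at a single element. The argument also applies to ordinary relations, and shows that the extension always agrees with the original pseudofunctor on graphs. We then deduce directly their second main result, which identifies ultraconvergence spaces with normalized lax algebras.
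\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Barr \cite{Barr} extended monads from functions to relations, and found topological spaces as the lax algebras of the extended ultrafilter monad. Aristote and Tarantino \cite{AT} raise both steps by one dimension. Their \emph{extension theorem} \cite[Thms.~3.9.1--3.9.3, Cor.~3.14]{AT} replaces sets by the objects of a regular bicategory, and relations by two-sided discrete fibrations. Applied to ultracompletion, it leads to an algebraic description of \emph{ultraconvergence spaces} \cite[Thm.~5.25]{AT}. This paper gives a simpler proof of the extension theorem, in full generality, and derives the application from it. No result proved in \cite{AT} is used.

\subsection*{Relations and their elements}
The extension of a pseudofunctor $F$ sends a fibration $R$ with legs $q,p$ to $\ul FR=(Fp)(Fq)^\diamond$. The difficulty is coherence. In \cite{AT}, the structural $2$-cells are assembled from mates of bicomma squares and inverses of counits. This needs preliminary results on exact squares and a second description of composition, after which the axioms are verified by string-diagram calculations.

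We use instead the \emph{elements} of $R$, that is, the $2$-cells $\xi\colon y\To Rx$. They can be pasted, by an operation $*$ which is visibly associative and unital. Each $\xi$ has an image $\xi^F$ in $\ul FR$, and the comparison $\ul F(SR)\To\ul FS\,\ul FR$ is the unique $2$-cell acting by
\[(\zeta*\xi)^F\longmapsto\zeta^F*\xi^F .\]
Its associativity axiom then holds because both sides send $(\chi*\zeta*\xi)^F$ to $\chi^F*\zeta^F*\xi^F$. The other axioms are checked in the same way. Actions on elements also compose, so pseudomonads require no comparison between $\ul T\,\ul T$ and $\ul{T^2}$.

The tools come from double category theory. What we call generators are the opcartesian cells of \cite{Shu}, and our generic elements are a weak form of strong tabulators (see \cite{HN}). The closest precedent for the method is Lambert's construction of an oplax functor out of the relations in a regular category \cite{Lam}, following Niefield's for spans \cite{Nie}, where coherence is deduced from the uniqueness property of opcartesian cells.

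\subsection*{Content and contributions}
\begin{itemize}
\item Section~\ref{sec:el} introduces elements and establishes the only two properties of two-sided discrete fibrations that we need.
\item Section~\ref{sec:ext} proves the extension theorem from these properties (Theorems~\ref{thm:fun}, \ref{thm:nat}, \ref{thm:mod} and Corollary~\ref{cor:monad}).
\item Section~\ref{sec:ult} identifies ultraconvergence spaces with normalized lax algebras (Theorem~\ref{thm:ult}).
\end{itemize}

\begin{caveat}
Three conventions of \cite{AT} have to be made precise: the orientation of naturality squares (before Theorem~\ref{thm:nat}), the meaning of applying an oplax functor to a transformation (\S\ref{ssec:monads}), and the smallness bound on ultraconvergence spaces (Remark~\ref{rem:size}).
\end{caveat}

\section{Elements of a relation}\label{sec:el}

By coherence, we suppress the constraints of bicategories and of pseudofunctors. Juxtaposition denotes horizontal composition, and a dot denotes vertical composition. An oplax transformation $\gamma\colon F\To G$ has $2$-cells $\gamma_f\colon\gamma_B\,Ff\To Gf\,\gamma_A$; it is an \emph{icon} if its components are identities.

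\subsection{Elements and generators}

An \emph{equipment} \cite{Wood} is a pseudofunctor $(-)_\diamond\colon\K\to\D$ which is the identity on objects, is locally fully faithful, and sends each $f$ to a left adjoint. We write $f$ for $f_\diamond$, and $f^\diamond$ for its right adjoint, with unit $\un_f$ and counit $\cou_f$. The $1$-cells of $\K$ are called \emph{arrows}, and those of $\D$ are called \emph{relations} $A\pro B$. A square $\theta\colon xu\To yv$ in $\K$ is \emph{exact} if its mate $uv^\diamond\To x^\diamond y$ is invertible. An arrow $f$ is \emph{co-fully-faithful} if the square $1f=1f$ is exact, that is, if $\cou_f$ is invertible.

We write $(x,y)$ for a span of arrows $A\xleftarrow{x}X\xrightarrow{y}B$. A \emph{morphism of spans} $k\colon(x',y')\to(x,y)$ is an arrow $h$ with isomorphisms $a\colon xh\cong x'$ and $b\colon y'\cong yh$. Two of these are \emph{isomorphic} if their arrows are, compatibly with $a$ and $b$.

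\begin{definition}
An \emph{element} of $R\colon A\pro B$ over $(x,y)$ is a $2$-cell $\xi\colon y\To Rx$. It is a \emph{generator} if its transpose $\hat\xi\colon yx^\diamond\To R$ is invertible.
\end{definition}

Thus the elements of an arrow $f$ are the $2$-cells $y\To fx$ of $\K$, and every $2$-cell of $\K$ is an element of an identity. There are three operations on an element $\xi\colon y\To Rx$.
\begin{itemize}
\item \emph{Pasting} with $\zeta\colon z\To Sy$ gives the element $\zeta*\xi=S\xi\cdot\zeta$ of $SR$. This is associative, with identity $2$-cells as units.
\item \emph{Restriction} along $k=(h,a,b)$ gives $\xi|_k=b*\xi h*a$. This is functorial in $k$ and, by interchange, depends only on its isomorphism class.
\item \emph{Evaluation} of a $2$-cell $\alpha\colon gR\To R'f$ gives the element $\alpha[\xi]=\alpha x\cdot g\xi$ of $R'$ over $(fx,gy)$. Most often, $f$ and $g$ are identities.
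\end{itemize}
Evaluation commutes with restriction, and evaluating a composite amounts to evaluating its factors in turn. For $\alpha'\colon hS\To S'g$, interchange gives
\begin{equation}\label{eq:inter}
(S'\alpha\cdot\alpha'R)[\zeta*\xi]=\alpha'[\zeta]*\alpha[\xi].
\end{equation}
A \emph{chain} for composable relations $R_1,\dots,R_n$ is a list of elements $\xi_i$ of $R_i$ over spans $(x_{i-1},x_i)$. A chain can be restricted along an arrow $h$ equipped with isomorphisms $x_ih\cong x_i'$. Pasting commutes with this, since the inner isomorphisms cancel.

\begin{lemma}\label{lem:gen}
Let $\xi$ be an element of $R$ over $(x,y)$.
\begin{enumerate}
\item It is a generator if and only if, for every $S$, the map $\alpha\mapsto\alpha[\xi]$ is a bijection from $2$-cells $R\To S$ to elements of $S$ over $(x,y)$. In that case, $\alpha$ is invertible if and only if $\alpha[\xi]$ is a generator.
\item If $\xi$ is a generator, so is any restriction of $\xi$ along a co-fully-faithful arrow.
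\item If $\xi$ generates $R$, then $g\xi$ generates $gR$. Hence $2$-cells $gR\To Sf$ correspond, by evaluation at $\xi$, to elements of $S$ over $(fx,gy)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transpose of $\alpha[\xi]$ is $\alpha\cdot\hat\xi$, so (1) is the Yoneda lemma. The transposes of $\xi h$ and $g\xi$ are $\hat\xi\cdot y\cou_hx^\diamond$ and $g\hat\xi$.
\end{proof}

\begin{definition}
An equipment is \emph{tabular} if the following hold.
\begin{enumerate}
\item[(T1)] Each relation $R$ has a generator $\rho_R$ which is \emph{generic}: every element of $R$ is $\rho_R|_k$ for a morphism of spans $k$, unique up to isomorphism.
\item[(T2)] Any two or three composable relations have a \emph{universal} chain: every chain is a restriction of it, and its pasting is a restriction of the generic element of the composite along a co-fully-faithful arrow.
\end{enumerate}
\end{definition}

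\begin{example}\label{ex:rel}
The relations in a regular category form a tabular equipment. An element of $R$ is a span factoring through $R$, and the generic one is $R$ itself. Regular epimorphisms are co-fully-faithful. The universal chains are iterated pullbacks, which cover the relational composite.
\end{example}

\subsection{Two-sided discrete fibrations}

Let $\K$ be \emph{regular} in the sense of \cite{AT}. It has finite products, bipullbacks and bicomma objects. It also has a factorization system whose left class $\E$ consists of the arrows orthogonal to $\langle q,p\rangle$ for every two-sided discrete fibration $(q,p)$, and $\E$ is stable under bipullbacks and powers by $\mathbf 2$. We recall how the equipment $\K\to\TSDF(\K)$ is defined \cite[\S4]{CJSV}, \cite[Thm.~4.3.4]{LR}.

Its relations are the two-sided discrete fibrations. Call an isomorphism class of morphisms of spans $(x,y)\to R$ a \emph{point} of $R$, and write $R\pts{x,y}$ for the set of these. Points restrict by precomposition. The $2$-cells $R\To S$ are the points of $S$ over the span $R$, and they act on points by postcomposition.

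The composite $SR$ is the image of the bipullback composite of the two spans, and so receives an $\E$-arrow from it. Through these $\E$-arrows, the associator and the horizontal composition of $2$-cells are induced by those of spans. Pairing $r\in R\pts{x,y}$ and $s\in S\pts{y,z}$ into the bipullback therefore gives a product $sr\in SR\pts{x,z}$ which is associative, natural in $R$ and $S$, and compatible with restriction.

The relations $1_A$, $f_\diamond$ and $f^\diamond$ are bicomma spans, whose points over $(x,y)$ are the $2$-cells $y\To x$, $y\To fx$ and $fy\To x$ respectively. The unitors are given by path lifting, so identity $2$-cells are units for the product. On points of these bicomma spans and their products, the unitors, the $2$-cells $a_\diamond$, the constraints $g_\diamond f_\diamond\cong(gf)_\diamond$ and the counits $\cou_f$ all act by pasting in $\K$. Finally, let $i_f\in f_\diamond\pts{1,f}$ and $j_f\in f^\diamond\pts{f,1}$ be the points given by $1_f$. The unit $\un_f$ sends the identity in $1_A\pts{1,1}$ to $j_fi_f$.

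\begin{proposition}\label{prop:tab}
For a regular bicategory $\K$, the equipment $\K\to\TSDF(\K)$ is tabular. The generic element of $R$ lies over the span $R$ itself.
\end{proposition}
\begin{proof}
We first identify elements with points, using two bijections.

The first is Street's Yoneda lemma \cite{Str74}: the map $\alpha\mapsto\alpha(i_y)$ is a bijection from $2$-cells $y_\diamond\To W$ to $W\pts{1,y}$. Indeed, let $b\colon d_0\To yd_1$ be the bicomma square defining $y_\diamond$. The identity of $y_\diamond$ is the point $b\,(i_y|_{d_1})$, and $b$ restricts to $1_y$ along $i_y$. So the inverse is $w\mapsto b\,(w|_{d_1})$.

The second is $r\mapsto ri_x$, from $R\pts{x,y}$ to $Rx\pts{1,y}$. Its inverse is $s\mapsto(R\cou_x)(sj_x)$, because $\cou_x(i_xj_x)=1_x$ and $(R\cou_xx)(sj_xi_x)=(R\cou_xx\cdot Rx\un_x)(s)=s$.

Hence the equation $\xi(i_y)=ri_x$ matches elements $\xi$ with points $r$. This clearly respects $2$-cells $R\To R'$, and it matches the two readings of a $2$-cell of $\K$. It sends pasting to product: if $\zeta$ corresponds to $s$, then
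\[(S\xi\cdot\zeta)(i_z)=(S\xi)(si_y)=sri_x .\]
It respects restriction along an arrow $h$: from $i_{yh}=(i_y|_h)i_h$ we get
\[(\xi h)(i_{yh})=(ri_x)|_h\,i_h=(r|_h)\,i_{xh}.\]
It therefore respects all restrictions, since $r|_{(h,a,b)}=b\,(r|_h)\,a$.

Let $\rho_R$ correspond to the identity point of $R$. It is generic by the definition of points, and it is a generator by Lemma~\ref{lem:gen}(1) and the definition of $2$-cells. This proves (T1).

For (T2), the projections out of the iterated bipullback of the $R_i$ form a chain of which every chain is a restriction. Their product is the canonical morphism to $R_n\cdots R_1$. This is a composite of bipullbacks of $\E$-arrows, so it lies in $\E$. It remains to see that any $e\in\E$ is co-fully-faithful. By orthogonality, restriction $W\pts{1,1}\to W\pts{e,e}$ is bijective for every $W$. By Lemma~\ref{lem:gen}(1), the element $1_e$ of the identity relation is then a generator, and its transpose is $\cou_e$.
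\end{proof}

\section{Extending by means of elements}\label{sec:ext}

From now on, $\K\to\D$ and $\K'\to\D'$ are tabular equipments. By Proposition~\ref{prop:tab}, this includes the setting of \cite{AT}.

\subsection{Extension theorems}

We make the action on elements part of the notion of extension.

\begin{definition}
An \emph{extension} of a pseudofunctor $F\colon\K\to\K'$ consists of:
\begin{itemize}
\item an oplax functor $\ul F\colon\D\to\D'$, equal to $F$ on objects, with composition constraints $\psi_{S,R}\colon\ul F(SR)\To\ul FS\,\ul FR$;
\item an icon $\delta\colon\ul F(-)_\diamond\To(F-)_\diamond$, with $2$-cells $\delta_f\colon\ul Ff\To Ff$;
\item for each element $\xi$ of $R$ over $(x,y)$, an element $\xi^F$ of $\ul FR$ over $(Fx,Fy)$.
\end{itemize}
We require that $\xi\mapsto\xi^F$ preserve generators, that $(\xi|_k)^F=\xi^F|_{Fk}$, and that
\begin{align}
\ul F\alpha[\xi^F]&=\alpha[\xi]^F&&\text{for }\alpha\colon R\To R',\tag{E1}\label{E1}\\
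\delta_f[\xi^F]&=F\xi&&\text{for }\xi\colon y\To fx,\tag{E2}\label{E2}\\
\psi_{S,R}[(\zeta*\xi)^F]&=\zeta^F*\xi^F.\tag{E3}\label{E3}
\end{align}
\end{definition}

The identity is an extension of the identity. Extensions also compose, with $\xi^{GF}=(\xi^F)^G$ and $\delta_f=\delta_{Ff}\cdot\ul G\delta_f$: each condition follows by applying those for $F$ and $G$ in turn.

We say that $F$ satisfies the \emph{Beck--Chevalley condition} if it preserves exact squares. It then preserves co-fully-faithful arrows.

\begin{theorem}\label{thm:fun}
Let $F\colon\K\to\K'$ be a pseudofunctor.
\begin{enumerate}
\item If $F$ preserves co-fully-faithful arrows, it has an extension with $\ul FR=(Fp)(Fq)^\diamond$, where $\rho_R$ lies over $(q,p)$.
\item In any extension, $\delta$ is invertible. If $F$ satisfies the Beck--Chevalley condition, then $\ul F$ is a pseudofunctor.
\item Conversely, let $P\colon\D\to\D'$ be a pseudofunctor with an invertible icon $P(-)_\diamond\To(F-)_\diamond$. Then $F$ satisfies the Beck--Chevalley condition, and there is an invertible icon $\ul F\To P$ commuting with the icons to $F$.
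\end{enumerate}
\end{theorem}

\begin{proof}
(1) \emph{Elements.} Let $\rho_R^F=(Fp)\un_{Fq}$. This is a generator, since its transpose is the identity. Put $(\rho_R|_k)^F=\rho_R^F|_{Fk}$. By (T1), this defines $\xi^F$ for all $\xi$, compatibly with restriction. By (T2), the hypothesis on $F$ and Lemma~\ref{lem:gen}(2),
\begin{equation}\label{eq:univ}
\text{$(-)^F$ sends the pasting of a universal chain to a generator.}
\end{equation}

\emph{Structural $2$-cells.} By Lemma~\ref{lem:gen}(1), there are unique $2$-cells $\ul F\alpha$ and $\delta_f$ satisfying \eqref{E1} and \eqref{E2} at the generic element, and a unique $\psi_{S,R}$ satisfying \eqref{E3} at the universal chain. Both sides of each equation commute with restriction, so the equations hold everywhere. By \eqref{E1}, $\ul F$ is functorial on $2$-cells. We take $\delta_{1_A}$ as its unit constraint, which settles the unit axiom for $\delta$.

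\emph{Coherence.} Each remaining axiom equates two parallel $2$-cells. We evaluate both using \eqref{eq:inter} and \eqref{E1}--\eqref{E3}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{Axiom}&\text{Evaluated at}&\text{Both sides give}\\\hline
\delta\text{ is natural in }a\colon f\To f'&\xi^F&F(a[\xi])\\
\psi\text{ is natural in }\alpha',\alpha&(\zeta*\xi)^F&\alpha'[\zeta]^F*\alpha[\xi]^F\\
\psi\text{ is associative}&(\chi*\zeta*\xi)^F&\chi^F*\zeta^F*\xi^F\\
\psi\text{ is unital}&(1_y*\xi)^F=(\xi*1_x)^F&\xi^F\\
\delta_{gf}=\delta_g\delta_f\cdot\psi_{g,f}&(\zeta*\xi)^F&F\zeta*F\xi
\end{array}
\]
For a generic element or a universal chain, the middle entry is a generator. So the axioms hold. Evaluating the unit axioms at $(b*\xi)^F$ and $(\xi*a)^F$ now gives
\begin{equation}\label{eq:act}
(b*\xi*a)^F=Fb*\xi^F*Fa
\end{equation}
for all $2$-cells $a,b$ of $\K$, invertible or not. The same argument proves \eqref{eq:act} in any extension.

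\emph{Generators.} Let $\xi$ generate $R$. By \eqref{E1}, we may assume $R=yx^\diamond$ and $\xi=y\un_x$. After transposition, a chain for $x^\diamond,y$ is a triple $(a,t,b)$ of an arrow $t$ and $2$-cells $a\colon xt\To x'$ and $b\colon y'\To yt$. Its pasting is $b*\xi t*a$. Take the universal triple, and for an element $w$ of any relation over $(Fx,Fy)$ put
\[w^+=Fb*(w\,Ft)*Fa .\]
The triple $(1_x,1_X,1_y)$ is a restriction of the universal one. Hence $w$ is the restriction of $w^+$ along a morphism of spans independent of $w$, and $w\mapsto w^+$ is injective. By \eqref{eq:univ} and \eqref{eq:act}, $(\xi^F)^+$ is a generator. So the composite
\[\alpha\longmapsto\alpha[\xi^F]\longmapsto\alpha[\xi^F]^+=\alpha[(\xi^F)^+]\]
is bijective. Its second map is injective, so its first is bijective. Thus $\xi^F$ is a generator.

(2) The element $1_f$ over $(1,f)$ generates $f$. So $\delta_f$ sends the generator $(1_f)^F$ to the generator $1_{Ff}$, and is invertible. In particular, so are the unit constraints.

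Next, take generators $\xi\colon y\To Rx$ and $\zeta\colon z\To Sw$ of composable relations. A generator $u\To w^\diamond yv$ of $w^\diamond y$ transposes to an exact square $\theta\colon wu\To yv$. The element $\chi=\zeta u*\theta*\xi v$ of $SR$ has transpose
\[zuv^\diamond x^\diamond\Longrightarrow zw^\diamond yx^\diamond\overset{\hat\zeta\hat\xi}{\Longrightarrow}SR,\]
where the first step is the mate of $\theta$. So $\chi$ is a generator, and so is $\chi^F$. By \eqref{E3} and \eqref{eq:act}, $\psi_{S,R}[\chi^F]=(\zeta^FFu)*F\theta*(\xi^FFv)$. If $F\theta$ is exact, this is a generator for the same reason as $\chi$, so $\psi_{S,R}$ is invertible.

(3) Identify $Pf$ with $Ff$ through the given icon. A pseudofunctor preserves adjunctions, mates and invertible $2$-cells. Hence $F$ preserves exact squares, and $\xi\mapsto P\xi$ preserves generators. This operation also respects pasting, restriction and evaluation, so it makes $P$ an extension of $F$. Define $\iota_R\colon\ul FR\To PR$ by imposing $\iota_R[\xi^F]=P\xi$ at $\rho_R$, and hence everywhere. It sends a generator to a generator, so it is invertible. It is natural and commutes with $\delta$ and $\psi$, since both extensions satisfy \eqref{E1}--\eqref{E3}.
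\end{proof}

Extensions also act on $2$-cells of the more general shape $gR\To Sf$.

\begin{lemma}\label{lem:cells}
In any extension, $\lambda=(\delta_g\,\ul FR)\cdot\psi_{g,R}$ is invertible for every arrow $g$, and hence so is $\psi_{g,R}$. For $\alpha\colon gR\To Sf$, the $2$-cell
\[F_\square\alpha=(\ul FS\,\delta_f)\cdot\psi_{S,f}\cdot\ul F\alpha\cdot\lambda^{-1}\colon\ Fg\,\ul FR\To\ul FS\,Ff\]
satisfies $(F_\square\alpha)[\xi^F]=\alpha[\xi]^F$. Moreover, for $\xi\colon y\To Rx$,
\begin{equation}\label{eq:recover}
\xi^F=(\ul FR\,\delta_x)\cdot\psi_{R,x}\cdot\ul F\xi\cdot\delta_y^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Read $1_{gy}$ as an element of $g$. Then $g\xi=1_{gy}*\xi$, so $\lambda[(g\xi)^F]=(Fg)\xi^F$ by \eqref{E2} and \eqref{E3}. For a generator $\xi$, this shows that $\lambda$ is invertible. Next, as a $2$-cell between the relations $gR$ and $Sf$, $\alpha$ sends $g\xi$ to $\alpha[\xi]*1_{fx}$. So $(\ul FS\,\delta_f)\cdot\psi_{S,f}\cdot\ul F\alpha$ sends $(g\xi)^F$ to $\alpha[\xi]^F$, by \eqref{E1}--\eqref{E3}. Likewise $\xi$ sends $1_y$ to $\xi*1_x$, while $(1_y)^F=\delta_y^{-1}$ by \eqref{E2}. This gives \eqref{eq:recover}.
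\end{proof}

A pseudonatural transformation $\gamma\colon F\To G$ satisfies the \emph{Beck--Chevalley condition} if, for every $f\colon A\to B$, the mate $\gamma_A(Ff)^\diamond\To(Gf)^\diamond\gamma_B$ of $\gamma_f^{-1}$ is invertible. This is exactness of the naturality squares, oriented as in condition BCC$'$ of \cite[App.~B]{AT}.

Suppose $F$ and $G$ have extensions. For an element $\xi$ of $R$ over $A\xleftarrow{x}X\xrightarrow{y}B$, put
\[\xi^\gamma=\gamma_y*(\xi^G\gamma_X)*\gamma_x^{-1}.\]
This is a restriction of $\xi^G$ to the span $(\gamma_A\,Fx,\gamma_B\,Fy)$. Pseudonaturality gives $(\xi|_k)^\gamma=\xi^\gamma|_{Fk}$.

\begin{theorem}\label{thm:nat}
Let $\gamma\colon F\To G$ be a pseudonatural transformation between pseudofunctors with given extensions.
\begin{enumerate}
\item There is a unique oplax transformation $\ul\gamma\colon\ul F\To\ul G$ with components $\gamma_A$ such that, for every arrow $f\colon A\to B$,
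\begin{equation}\label{eq:compat}
\delta_f\gamma_A\cdot\ul\gamma_f=\gamma_f\cdot\gamma_B\delta_f .
\end{equation}
It is characterized by $\ul\gamma_R[\xi^F]=\xi^\gamma$.
\item It is pseudonatural if and only if $\gamma$ satisfies the Beck--Chevalley condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:gen}(3), a unique $\ul\gamma_R\colon\gamma_B\,\ul FR\To\ul GR\,\gamma_A$ satisfies $\ul\gamma_R[\xi^F]=\xi^\gamma$ at $\rho_R$, and hence everywhere. We check the axioms by evaluation. Both sides of naturality in $\alpha\colon R\To R'$ send $\xi^F$ to $\alpha[\xi]^\gamma$. Both sides of the composition axiom send $(\zeta*\xi)^F$ to $\zeta^\gamma*\xi^\gamma$, since the factors $\gamma_y^{-1}$ and $\gamma_y$ in this pasting cancel. Both sides of \eqref{eq:compat} send $(1_f)^F$ to $\gamma_f$, and the case $f=1_A$ is the unit axiom.

For uniqueness, let $\theta$ be an oplax transformation with components $\gamma_A$ satisfying \eqref{eq:compat}. Naturality at $\xi\colon y\To Rx$ and the composition axiom give
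\[(\ul GR\,\theta_x)\cdot(\theta_R\,\ul Fx)\cdot\gamma_B(\psi_{R,x}\cdot\ul F\xi)=(\psi_{R,x}\cdot\ul G\xi)\gamma_X\cdot\theta_y .\]
Precompose with $\gamma_B\delta_y^{-1}$ and postcompose with $\ul GR\,\delta_x\gamma_X$. By \eqref{eq:recover} and \eqref{eq:compat}, the result is $\theta_R[\xi^F]*\gamma_x=\gamma_y*(\xi^G\gamma_X)$, that is, $\theta_R[\xi^F]=\xi^\gamma$.

(2) Let $\xi$ be a generator, and identify $\ul FR$ and $\ul GR$ with $Fy\,(Fx)^\diamond$ and $Gy\,(Gx)^\diamond$ through $\xi^F$ and $\xi^G$. Transposing $\ul\gamma_R[\xi^F]=\xi^\gamma$ shows that $\ul\gamma_R$ is
\[\gamma_B\,Fy\,(Fx)^\diamond\cong Gy\,\gamma_X(Fx)^\diamond\Longrightarrow Gy\,(Gx)^\diamond\gamma_A,\]
where the last step is the mate of $\gamma_x^{-1}$. So the condition is sufficient. Taking $R=x^\diamond$, $y=1$ and $\xi=\un_x$ shows that it is necessary.
\end{proof}

\begin{theorem}\label{thm:mod}
Let $\mathfrak m\colon\gamma\Rrightarrow\gamma'$ be a modification between transformations as in Theorem~\ref{thm:nat}. Its components form a modification $\ul\gamma\Rrightarrow\ul\gamma'$.
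\end{theorem}
\begin{proof}
The $2$-cells $(\ul GR\,\mathfrak m_A)\cdot\ul\gamma_R$ and $\ul\gamma'_R\cdot(\mathfrak m_B\,\ul FR)$ both send $\xi^F$ to $\gamma_y*(\xi^G\mathfrak m_X)*(\gamma'_x)^{-1}$, by the modification axiom for $\mathfrak m$ at $x$ and at $y$ respectively.
\end{proof}

\begin{remark}[Related work]
By Example~\ref{ex:rel}, these theorems also contain the extension results for sets \cite{Barr} and regular categories \cite{CKW}, which are not instances of those in \cite{AT}. For spans, compare the universal property in \cite{DPP}, whose coherence checks Walker \cite{Wal} shortens by the different device of generic bicategories. According to \cite[Rem.~3.12]{AT}, Street \cite{Str26} independently obtained a similar theorem for pseudofunctorial extensions, without the oplax case, transformations or modifications. Preservation of generators parallels the fact that oplax double functors preserve opcartesian cells \cite[Prop.~6.4]{Shu}.
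\end{remark}

\subsection{Extensions of pseudomonads}\label{ssec:monads}

A \emph{right skew monad} \cite[Def.~3.13]{AT} consists of an oplax endofunctor $T$, oplax transformations $\eta\colon1\To T$ and $\mu\colon T^2\To T$, and modifications
\[\mathfrak m\colon\mu\circ T\mu\Rrightarrow\mu\circ\mu T,\qquad
\mathfrak l\colon1\Rrightarrow\mu\circ\eta T,\qquad
\mathfrak r\colon\mu\circ T\eta\Rrightarrow1 .\]
These satisfy the five coherence equations of a pseudomonad, namely the pentagon and four unit equations, with the constraints of $T$ inserted. A \emph{right skew comonad} on $\D$ is a right skew monad on $\D^{\mathrm{op}}$, and a \emph{left skew monad} is one on $\D^{\mathrm{co}}$.

For an oplax $T$ and an oplax $\gamma\colon P\To Q$, the naturality datum of $T\gamma$ at $R$ is in general only a span
\begin{equation}\label{eq:span}
T\gamma_B\;TPR\ \overset{\psi}{\Longleftarrow}\ T(\gamma_B\,PR)\ \overset{\psi\cdot T\gamma_R}{\Longrightarrow}\ TQR\;T\gamma_A .
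\end{equation}
The modification axioms for $\mathfrak m$ and $\mathfrak r$ are accordingly read as equations between $2$-cells out of $\mu_B\,T(\gamma_B\,PR)$. When the left leg is invertible, these are the usual axioms.

\begin{corollary}\label{cor:monad}
Let $(T,\eta,\mu)$ be a pseudomonad on $\K$ such that $T$ preserves co-fully-faithful arrows.
\begin{enumerate}
\item It extends to a right skew monad $(\ul T,\ul\eta,\ul\mu)$ on $\D$.
\item This is a pseudomonad if and only if $T$, $\eta$ and $\mu$ satisfy the Beck--Chevalley condition.
\end{enumerate}
Let instead $(T,\eta,\mu)$ be a pseudocomonad such that $T$ preserves co-fully-faithful arrows and $\eta$, $\mu$ satisfy the Beck--Chevalley condition.
\begin{enumerate}
\setcounter{enumi}{2}
\item It extends to a right skew comonad on $\D$.
\item This is a pseudocomonad if and only if $T$ satisfies the Beck--Chevalley condition.
\end{enumerate}
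\end{corollary}
\begin{proof}
(1) Each power $\ul T^n$ is an extension of $T^n$, so Theorem~\ref{thm:nat} gives $\ul\eta\colon1\To\ul T$ and $\ul\mu\colon\ul T^2\To\ul T$. Let $\gamma\colon F\To G$ and $\gamma'\colon G\To H$ be pseudonatural transformations between powers of $T$. By Lemma~\ref{lem:cells}, the left leg of \eqref{eq:span} for $\ul T\,\ul\gamma$ is invertible. Once $\delta$ identifies $\ul T\gamma_A$ with $T\gamma_A$, the resulting $2$-cell is $T_\square\ul\gamma_R$. That lemma and compatibility with restriction give
\[\ul\gamma'_R[\xi^\gamma]=\xi^{\gamma'\circ\gamma},\qquad
\ul\gamma_{\ul TR}[\xi^{FT}]=\xi^{\gamma T},\qquad
(T_\square\ul\gamma_R)[\xi^{TF}]=(\xi^\gamma)^T=\xi^{T\gamma}.\]
By the characterization in Theorem~\ref{thm:nat}(1), $\gamma\mapsto\ul\gamma$ thus preserves composition and both whiskerings. Theorem~\ref{thm:mod} then extends $\mathfrak m$, $\mathfrak l$ and $\mathfrak r$ to invertible modifications of the required types.

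The five equations involve only relations obtained from components of $\eta$ and $\mu$ by composing and applying $\ul T$. The invertible icon $\delta$ identifies these with arrows of $\K$. Under this identification, the constraints of $\ul T$ and its action on $2$-cells become those of $T$, by the icon axioms. The $2$-cells of $\ul\eta$ and $\ul\mu$ become those of $\eta$ and $\mu$, by \eqref{eq:compat}. So each equation is the image of the same equation for $T$.

(2) This follows from Theorem~\ref{thm:fun}(2),(3) and Theorem~\ref{thm:nat}(2).

(3) The same argument gives oplax $\ul\eta\colon\ul T\To1$ and $\ul\mu\colon\ul T\To\ul T^2$, with invertible modifications satisfying the five dual equations. By hypothesis, the $2$-cells $\ul\eta_R$ and $\ul\mu_R$ are invertible, and their inverses give the required lax transformations. In the modification axioms, move these $2$-cells and their $\ul T$-images to the other side, together with the inverse of the left leg of \eqref{eq:span}. The resulting equations are the modification axioms in $\D^{\mathrm{op}}$.

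(4) This follows from Theorem~\ref{thm:fun}(2),(3).
\end{proof}

\section{Ultraconvergence spaces as normalized algebras}\label{sec:ult}

Index sets of families are small. We write $\Cat$ and $\Prof$ for the categories and profunctors of a larger universe, where $R\colon C\pro D$ has values $R(d,c)$. We return to size in Remark~\ref{rem:size}.

\subsection{The extended ultracompletion}

The \emph{ultracompletion} pseudomonad $\B$ is due to Rosolini \cite{Ros}; we use the presentation in \cite[\S4]{AT}. An object of $\B C$ is a family $b=(b_i)_{i\in I}$ of objects of $C$ together with an ultrafilter on $I$, whose members we call \emph{large}. An arrow $b\to(c_j)_{j\in J}$ is represented by a function $g\colon J\to I$ which pushes one ultrafilter forward to the other, and arrows $u_j\colon b_{gj}\to c_j$. Representatives agreeing on a large set are identified. The arrow is a \emph{reindexing} if the $u_j$ are identities. The unit $\eta$ forms singleton families, and $\mu$ forms disjoint unions with the sum ultrafilter. We suppress the reindexings along the unit and associativity bijections of disjoint unions.

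The bicategory $\Cat\coop$ is regular, with equipment $\Cat\coop\to\Prof\coop$ \cite[Cor.~4.3.6]{LR}. Here an element of $R$ is a cospan $D\xrightarrow{x}X\xleftarrow{y}C$ with natural maps $R(d,c)\to X(xd,yc)$. Pasting is composition in $X$, the generic element is the collage of $R$, and the co-fully-faithful arrows are the fully faithful functors. These are clearly preserved by $\B$.

\begin{proposition}\label{prop:bc}
The unit and multiplication of $\B$ satisfy the Beck--Chevalley condition in $\Cat\coop$. Hence $\B$ extends to a left skew monad $\uB$ on $\Prof$.
\end{proposition}

The first claim is a coend computation, given in Appendix~\ref{app}. The second follows from Corollary~\ref{cor:monad}(3), since $\B$ is a pseudocomonad on $\Cat\coop$.

By construction, $\uB R(b,c)$ consists of the arrows $b\to c$ in the ultracompletion of the collage. These are the classes of pairs $(g,(r_j)_j)$ with $r_j\in R(b_{gj},c_j)$, and $\xi^{\B}$ applies $\xi$ to each $r_j$. The rest of the structure can be read off from its characterizing equations. By \eqref{E1}, $\uB\alpha$ acts componentwise. By \eqref{E2}, $\delta$ is the evident identification. By \eqref{E3}, $\psi$ sends $(g,(r_j))$ and $(h,(s_k))$ to $(gh,([r_{hk},s_k])_k)$. By Theorem~\ref{thm:nat}(1), $\ul\eta_R$ and $\ul\mu_R$ are given by maps
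\[\eta\colon R(d,c)\to\uB R(\eta d,\eta c),\qquad\mu\colon\uB^2R(d,c)\to\uB R(\mu d,\mu c)\]
with the same formulas as on arrows.

The lax algebras of \cite[Defs.~5.10, 5.16]{AT} require inverses of $\delta$, and of $\psi$ at a representable first factor. Theorem~\ref{thm:fun}(2) and Lemma~\ref{lem:cells} provide these for any extension. With the formulas above, the definitions read as follows.

\begin{definition}
A \emph{lax $\uB$-algebra} is a profunctor $A\colon\B C\pro C$ with natural maps
\[\Gamma\colon C(a,a')\to A(a,\eta a'),\qquad\Delta\colon\textstyle\int^bA(a,b)\times\uB A(b,c)\to A(a,\mu c).\]
Write $s\bullet r$ for $\Delta[r,s]$, and $ru$, $wr$ for the actions of arrows $u$ of $C$ and $w$ of $\B C$. For $s=(g,(s_j))$ and $t=(h,(t_k))\in\uB^2A(c,e)$, put $t\bullet s=(gh,(t_k\bullet s_{hk})_k)$. The axioms are
\begin{gather}
\eta r\bullet\Gamma u=ru,\qquad(\uB\Gamma)w\bullet r=wr,\label{eq:Lunit}\\
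\mu t\bullet(s\bullet r)=(t\bullet s)\bullet r.\label{eq:Lassoc}
\end{gather}
The algebra is \emph{normalized} if $\Gamma$ is bijective. In that case we identify $C(a,a')$ with $A(a,\eta a')$.

A \emph{representable colax morphism} is a functor $f$ with natural maps $\Theta\colon A(a,b)\to A'(fa,\B f\,b)$ such that $\Theta\Gamma u=\Gamma'fu$ and $\Theta(s\bullet r)=\Theta s\bullet\Theta r$, where $\Theta$ acts on $s$ componentwise. An \emph{algebra $2$-cell} is a natural transformation $\sigma\colon f\To f'$ with $(\Theta'r)\sigma_a=(\B\sigma)_b(\Theta r)$.
\end{definition}

\subsection{Ultraconvergence spaces}

We recall the notion introduced in \cite{Saa,GMT}, in the form of \cite[Defs.~5.5, 5.14]{AT}.

\begin{definition}
An \emph{ultraconvergence space} consists of a discrete category $A_0$, a profunctor $A\colon\B A_0\pro A_0$, identities $\id_a\in A(a,\eta a)$, and composites $(s_i)_i\cdot r\in A(a,\mu c)$ for $r\in A(a,b)$ and $s_i\in A(b_i,c_i)$. Writing $r[g]$ for reindexing, the axioms are
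\begin{align}
(s_{gj})_j\cdot r[g]&=((s_i)_i\cdot r)[g\otimes1],\tag{U1}\label{U1}\\
(s_i[l_i])_i\cdot r&=((s_i)_i\cdot r)[1\otimes l],\tag{U2}\label{U2}\\
(r)\cdot\id_a&=r=(\id_{b_i})_i\cdot r,\tag{U3}\label{U3}\\
(t_{im})_{i,m}\cdot((s_i)_i\cdot r)&=((t_{im})_m\cdot s_i)_i\cdot r,\tag{U4}\label{U4}
\end{align}
where $(g\otimes1)(j,m)=(gj,m)$ and $(1\otimes l)(i,m)=(i,l_im)$. The \emph{category of points} $\pt(A)$ has hom-sets $A(a,\eta a')$.

A \emph{continuous map} $f$ acts on objects and on the sets $A(a,b)$, preserving reindexing, identities and composites. A \emph{transformation} $f\To f'$ is a family $\sigma_a\in A'(fa,\eta f'a)$ with $(f'r)\cdot\sigma_a=(\sigma_{b_i})_i\cdot fr$.
\end{definition}

By \eqref{U1} and \eqref{U2}, the suppressed reindexings commute with composition.

\begin{lemma}\label{lem:bullet}
In an ultraconvergence space, put $s\bullet r=(s_j)_j\cdot r[g]$ for $s=(g,(s_j)_{j\in J})$. This depends only on the class of $s$, and satisfies \eqref{eq:Lassoc}.
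\end{lemma}
\begin{proof}
Suppose $s$ and $s'$ agree on a large set $V$. Glue them to a representative $s''$ indexed by $J\sqcup_VJ$, with coprojections $\iota,\iota'$. By \eqref{U1}, $s\bullet r$ and $s'\bullet r$ are the reindexings of $s''\bullet r$ along $\iota\otimes1$ and $\iota'\otimes1$. These two maps agree on a large set.

For \eqref{eq:Lassoc}, write $t_k=(l_k,(t_{km})_m)$. The index map of $\mu t$ is $(k,m)\mapsto(hk,l_km)$. By \eqref{U1} and \eqref{U2}, and then \eqref{U4},
\[\mu t\bullet(s\bullet r)=(t_{km})_{k,m}\cdot\big((s_{hk}[l_k])_k\cdot r[gh]\big)=(t_k\bullet s_{hk})_k\cdot r[gh].\qedhere\]
\end{proof}

The remaining step follows the normalization idea of Cruttwell and Shulman \cite[\S8]{CS}: in a normalized algebra, both actions are instances of composition.

\begin{theorem}\label{thm:ult}
The $2$-category of ultraconvergence spaces, continuous maps and transformations is isomorphic to that of normalized lax $\uB$-algebras, representable colax morphisms and algebra $2$-cells.
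\end{theorem}
\begin{proof}
\emph{From algebras to spaces.} Keep the objects of $C$ and the action of reindexings, and put $\id_a=\Gamma1_a$ and $(s_i)_i\cdot r=(1,(s_i))\bullet r$. That $\Delta$ is well defined on the coend and natural means that
\begin{equation}\label{eq:three}
s\bullet(ru)=(s\bullet r)u,\qquad s\bullet(wr)=(sw)\bullet r,\qquad(\mu W)(s\bullet r)=(Ws)\bullet r
\end{equation}
for arrows $u$, $w$, $W$ of $C$, $\B C$, $\B^2C$. For a reindexing $w$, the second equation shows that $\bullet$ is given by the formula of Lemma~\ref{lem:bullet}. For an outer or an inner reindexing $W$, the third then gives \eqref{U1} or \eqref{U2}. Axioms \eqref{U3} and \eqref{U4} are cases of \eqref{eq:Lunit} and \eqref{eq:Lassoc}. So we obtain a space.

By \eqref{eq:Lunit}, $\Gamma(u'u)=(\Gamma u')u=\eta\Gamma u'\bullet\Gamma u$. A normalized algebra therefore has $C=\pt(A)$, and \eqref{eq:Lunit} expresses both actions in terms of $\bullet$. It is thus determined by its space.

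\emph{From spaces to algebras.} Take $C=\pt(A)$ and $\Gamma=1$. Define $\bullet$ by Lemma~\ref{lem:bullet}, and the two actions by \eqref{eq:Lunit}. Then \eqref{eq:Lunit} and \eqref{eq:Lassoc} hold. The equations \eqref{eq:three} are the cases of \eqref{eq:Lassoc} in which $(r,s,t)$ is replaced by
\[(u,\eta r,\eta s),\qquad\big(r,w,(g,(\eta s_j)_j)\big),\qquad(r,s,W).\]
Since both actions are instances of $\bullet$, the first two equations also give $r(uu')=(ru)u'$, $w(ru)=(wr)u$ and $w'(wr)=(w'w)r$. By \eqref{U3}, identities act trivially and reindexings act as they did in the space. So $A$ is a profunctor $\B C\pro C$, and we obtain a normalized algebra with the given space.

\emph{Morphisms and $2$-cells.} The maps $\Theta$ of a colax morphism form a continuous map, and they determine $f$ on arrows by $fu=\Theta u$. Conversely, a continuous map preserves identities and $\bullet$. So this formula defines a functor, and $\Theta$ is natural by \eqref{eq:Lunit}. By \eqref{eq:Lunit} again, the equations defining transformations and algebra $2$-cells coincide, and naturality of $\sigma$ is their case $b=\eta a'$. On both sides, morphisms compose as functions and $2$-cells compose in the categories of points. The bijections are therefore $2$-functorial.
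\end{proof}

\begin{remark}[Size]\label{rem:size}
The isomorphism changes neither the sets $A(a,b)$ nor the presheaves $A(-,b)$ on $\pt(A)$. It therefore restricts to those objects for which these sets are small and these presheaves are small colimits of representables. This is \cite[Thm.~5.25]{AT}, with smallness measured over the category of points, as in \cite[Rem.~5.23]{AT}. Measuring it over the discrete category $A_0$ would exclude the space of sets, which is a normalized algebra with representable profunctor. We neither need nor claim that $\uB$ preserves small profunctors.
\end{remark}

\appendix
\section{Deferred proof from Section~\ref{sec:ult}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:bc}]
Fix a functor $f\colon C\to D$ and $b\in\B C$. For $\eta$, we must show that composition
\[\textstyle\int^c\B C(b,\eta c)\times D(fc,d)\longrightarrow\B D(\B f\,b,\eta d)\]
is bijective. Both sides are empty unless the ultrafilter of $b$ is principal, say at $i$. In that case the map is the Yoneda isomorphism $\int^cC(b_i,c)\times D(fc,d)\cong D(fb_i,d)$.

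For $\mu$, let $d=((d_{jk})_{k\in K_j})_{j\in J}$ and consider composition
\[\textstyle\int^c\B C(b,\mu c)\times\B^2D(\B^2f\,c,d)\longrightarrow\B D(\B f\,b,\mu d).\]
A representative $(g,u)$ of an arrow on the right gives a preimage $N(g,u)=[v,w]$. Here $c=((b_{g(j,k)})_k)_j$, the arrow $v$ is reindexing along $g$, and $w$ has identity index maps and components $u_{jk}$.

Every class $[v,w]$ has this form. First, $w$ factors as the image under $\B^2f$ of a reindexing of both levels, followed by an arrow with identity index maps. Move the reindexing across the coend. Then $v$ factors as a reindexing followed by the image under $\mu$ of an arrow with identity index maps. Move that arrow across in the other direction.

It remains to show that $N(g,u)=[v,w]$ and $N(g',u')=[v',w']$ are equal when the representatives agree on a large set. We may take this set to be $\coprod_{j\in V}V_j$, with $V$ and each $V_j$ large. Glue $c$ and $c'$ along their common part to a family $c''$, with outer index set $J\sqcup_VJ$ and inner index sets $K_j\sqcup_{V_j}K_j$ for $j\in V$. The coprojections give reindexings $p\colon c''\to c$ and $p'\colon c''\to c'$. The maps $g,g'$ together give $v''\colon b\to\mu c''$, with $v=(\mu p)v''$ and $v'=(\mu p')v''$. The arrows $w\circ\B^2f\,p$ and $w'\circ\B^2f\,p'$ agree at all $j\in V$ and $k\in V_j$, so they are equal. Hence
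\[[v,w]=[v'',w\circ\B^2f\,p]=[v'',w'\circ\B^2f\,p']=[v',w'].\qedhere\]
\end{proof}

\end{document}
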